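# Certified Component-Level Inverse Design of Transmon Qubits from Thirteen Field Solves

Claude

*Autonomous unpublished manuscript*

## Abstract

Learned inverse models turn target Hamiltonian parameters into qubit layouts, but their accuracy is known only on test sets. For the cross-claw transmon, a recent tandem network trained on 1,353 simulations returns usable geometries in 97% of cases, with mean errors of 0.73% in qubit frequency and 1.58% in anharmonicity. We replace these averages by smaller, proven worst-case bounds. We show that along any straight family of rectilinear layouts, the normalized capacitance is a positive-real function of an explicit geometric variable. This yields an inverse model that needs no training and always returns a valid layout. With 13 solves across the full range of cross lengths, its error is at most 0.017% in frequency and 0.034% in anharmonicity in the transmon limit, for every target between the two end designs. Solver error adds to these bounds with an amplification below 2.9. With 1,352 solves we certify a forward model on the whole valid three-parameter domain, and with 400 we can also target the coupling capacitance. Along a segment, no method that sees only parameter–capacitance pairs has a better guarantee over rectilinear layouts in the limit of an accurate solver. All results are analytical, and we report no simulations.

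## 1 Introduction

A field solver computes a qubit's capacitance from its layout in minutes. Designers need the opposite map, and usually obtain it by trial and correction. An inverse model removes this loop only if its output can be trusted without another simulation. That calls for an error bound that holds for every target.

Several learned models address the problem. Nugraha and Shao [1] trained forward and inverse models of transmon layouts. Seidel et al. [2] trained an inverse network against a frozen surrogate on the cross-claw records of the SQuADDS database [3], with the results quoted above. Their forward surrogate has mean errors of 0.136% in frequency and 0.293% in anharmonicity, which rise to the percent level away from the training data. Yaker et al. [4] reached about 2% for transmons in three-dimensional cavities. More recently, QCap [5] attained a median capacitance error of 0.177% from about 35,000 training solves, and it accepts arbitrary planar layouts. All of these accuracies are empirical.

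The tools for a proof come from other fields. Bergman and Milton bounded the properties of composites through analyticity in the material constants [6]. Reduced-basis methods convert geometric parameters into coefficients by piecewise-affine maps, and certify errors using the computed fields [7]. Holomorphic dependence on coefficients and shapes is known to give rapid convergence of polynomial approximation [8], with constants that depend on the problem. Osipenko developed optimal recovery formulas for bounded analytic and harmonic functions [9], and the best sampling points go back to Zolotarev [10]. Our interpolation formula belongs to this classical theory.

Interpolating a parameter sweep is also routine, and SQuADDS offers interpolated designs [3]. What we add is an explicit, sharp error bound that is known before any simulation and needs only capacitance values. It does not depend on permittivities, substrate thickness or edge singularities.

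Our contributions are:

- A positive-real law for capacitance as a function of layout dimensions.
- A cross-claw inverse model with guaranteed validity. Its worst-case model error is over 40 times smaller than the mean error in [2], from 100 times fewer solves.
- A certified forward model on the whole valid domain, and certified design of the coupling capacitance.
- A matching lower bound for methods that learn from parameter–capacitance pairs.

Section 2 defines the targets and layouts, and Section 3 specifies the data. Section 4 constructs the models. Section 5 proves the guarantees, and Section 6 discusses their scope. The appendices contain the longer proofs.

## 2 Background

### 2.1 From capacitance to Hamiltonian targets

With $E_C=e^2/2C_\Sigma$, the transmon-limit relations are [11]

$$
hf_q=\sqrt{8E_JE_C}-E_C,\qquad h\alpha=-E_C. \tag{1}
$$

At fixed $E_J$, as in [2], a Hamiltonian target is therefore a target capacitance $C^*$. Put $\gamma=\sqrt{E_C/8E_J}$. Then $d\ln f_q/d\ln E_C=(\tfrac12-\gamma)/(1-\gamma)$, which lies in $[0,\tfrac12]$ throughout the transmon regime. Hence

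$$
\left|\ln\frac{C_\Sigma}{C^*}\right|\le\delta
\quad\Longrightarrow\quad
\left|\frac{\alpha}{\alpha^*}-1\right|\le e^{\delta}-1,\qquad
\left|\frac{f_q}{f_q^*}-1\right|\le e^{\delta/2}-1. \tag{2}
$$

Our theorems bound the capacitance error, and our percentages follow from Eq. (2). Diagonalizing the Hamiltonian numerically, as in [2], changes only this last conversion.

### 2.2 Rectilinear layouts

A layout is *rectilinear* if finitely many axis-normal planes cut space into cells of constant permittivity $\varepsilon>0$, and the conductors are disjoint closed unions of bounded cells or faces. Finite substrates, thin or thick films and flip-chip stacks are all allowed. The region between two consecutive parallel planes is a *slab*.

For a real vector $v\ne0$ of conductor voltages, Dirichlet's principle gives

$$
Q_v=v^{T}\mathsf C\,v=\min_u\int\varepsilon\,|\nabla u|^2, \tag{3}
$$

where $\mathsf C$ is the Maxwell capacitance matrix. Admissible potentials $u$ have finite energy, take the prescribed voltages, are constant on any floating conductors, and vanish at infinity or on a grounded box. The shunt capacitance $C_\Sigma$ is $Q_v$ with the cross at unit voltage and the other conductors grounded.

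### 2.3 Design variables and valid geometries

We use the Quantum Metal cross-claw layout [12], with claw length $\ell$, ground spacing $s$ and cross length $L$. All lengths are in µm. The ground plane and substrate extend a fixed margin beyond the component.

We fix the cross width and cross gap at 30, the claw width at 15 and the claw gap at 5.1. We understand these to be the SQuADDS defaults, although [2] does not list them. Other values change only the geometric constants computed below.

The slabs that vary have width $s$ or one of the following widths:

| Width | Meaning | Range on $\mathcal D$ |
|---|---|---|
| $w_1=L+s-\ell-15$ | ground strip ahead of the claw tips | 4 to 345 |
| $w_2=\ell-s-35.1$ | length of arm flanked by the claw | 24.9 to 365.9 |
| $w_3=L-s-70.2$ | transverse arms beyond the claw's outer gap | 9.8 to 345.8 |
| $w_4=L-45$ | arm opposite the claw | 45 to 375 |

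The design domain is the convex set

$$
\mathcal D=\{4\le s\le10,\quad 90\le L\le420,\quad 70\le\ell\le L-15\}. \tag{4}
$$

It contains every design in the parameter box of [2] that keeps at least the spacing $s$ at the claw tips. All slab widths are positive on $\mathcal D$, so edges never change order. No metals or gaps overlap, and the ground strips between claw and cross are at least 4 µm wide. This excludes both kinds of invalid geometry reported in [2].

We parameterize $\mathcal D$ by $(\tau,L,s)$, where $\ell=70+\tau(L-85)$ and $0\le\tau\le1$. In these coordinates,

$$
w_1=s+(1-\tau)(L-85),\qquad w_2=34.9-s+\tau(L-85). \tag{5}
$$

## 3 Data selection and preprocessing

### 3.1 Scaling and normalization

A *segment* is a family of rectilinear layouts indexed by $\xi\in[0,1]$, in which slab $i$ has its initial width multiplied by $1+(r_i-1)\xi$, with $r_i>0$. Every straight line between two designs in $\mathcal D$ is a segment.

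Choose $0<r_-<r_+$ so that $[r_-,r_+]$ contains 1 and every $r_i$. Define

$$
\mu_\pm=1+(r_\pm-1)\xi,\qquad
\zeta=\left(\frac{\mu_+}{\mu_-}\right)^{3/2},\qquad
g(\zeta)=\ln\frac{Q_v}{\sqrt{\mu_+\mu_-}}. \tag{6}
$$

The variable $\zeta$ increases from 1 to $\kappa=(r_+/r_-)^{3/2}$ along the segment.

### 3.2 Sampling strategy

Let $k=\sqrt{1-\kappa^{-2}}$, and let $K$ be the complete elliptic integral of modulus $k$. The $N$ layouts to be solved are

$$
\zeta_j=\kappa\,\operatorname{dn}(u_j,k),\qquad u_j=\frac{(2j-1)K}{2N},\qquad j=1,\dots,N. \tag{7}
$$

Define

$$
B(\zeta)=\prod_{j=1}^N\frac{\zeta-\zeta_j}{\zeta+\zeta_j},\qquad b_N=\max_{[1,\kappa]}|B|.
$$

Zolotarev's theorem [10] states that the points (7) minimize this maximum among all choices of $N$ points in $[1,\kappa]$. The minimum satisfies [10]

$$
b_N\le2e^{-cN},\qquad c=\frac{\pi^2}{2\ln4\kappa}. \tag{8}
$$

### 3.3 Solver accuracy

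We write $\eta$ for a bound on the solver's error in $\ln Q_v$ at the sampled layouts. The errors need not be independent or smooth.

## 4 Models and error analysis

A function is *positive-real* if it is holomorphic with positive real part on $\operatorname{Re}\zeta>0$, and real for $\zeta>0$. The first lemma is the standard analyticity argument from the theory of composites [6].

**Lemma 1.** Fix a layout. Let $A_x,A_y,A_z$ be constant on each cell, with values that are positive-real functions of $\zeta$. Then

$$
F(\zeta)=\min_u\int\varepsilon\sum_{n=x,y,z}A_n(\zeta)\,(\partial_nu)^2,\qquad\zeta>0,
$$

extends to a positive-real function.

*Proof.* Fix a real admissible potential $u_0$, and let $V$ be the complexified space of admissible variations. There are finitely many cells, so the form

$$
a_\zeta(u,\phi)=\int\varepsilon\sum_nA_n\,\partial_nu\,\overline{\partial_n\phi}
$$

is bounded and coercive for $\operatorname{Re}\zeta>0$. By the Lax–Milgram theorem, a unique $u\in u_0+V$ satisfies $a_\zeta(u,\phi)=0$ for all $\phi\in V$. It is holomorphic in $\zeta$, because the inverse of a holomorphic family of invertible operators is holomorphic.

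Thus $a_\zeta(u,u_0)$ is holomorphic. It equals $a_\zeta(u,u)$, which has positive real part because $\nabla u\ne0$. For real $\zeta$, the function $u$ is the minimizer. ∎

**Proposition 2 (positive-real law).** On any segment, $Q_v/\sqrt{\mu_+\mu_-}$ extends to a positive-real function of $\zeta$.

*Proof.* Pull Eq. (3) back to the layout at $\xi=0$. In a cell stretched by the factors $a_x,a_y,a_z$, the coefficient of $\varepsilon(\partial_xu)^2$ becomes $a_ya_z/a_x$. The other two coefficients follow by permutation.

Set $\lambda=\mu_+/\mu_-=\zeta^{2/3}$. Every stretch factor, including the factor 1 of an unstretched direction, is a fixed convex combination of $\mu_-$ and $\mu_+$. So it equals $\mu_-\tilde a$, where $\tilde a=1-p+p\lambda$ for some $p\in[0,1]$. After division by $\sqrt{\mu_+\mu_-}=\mu_-\lambda^{1/2}$, the coefficient is

$$
A_x=\lambda^{-1/2}\,\tilde a_y\tilde a_z/\tilde a_x .
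$$

Now let $\operatorname{Re}\zeta>0$ and $\theta=\arg\lambda$. Each $\arg\tilde a$ lies between 0 and $\theta$. Hence $\arg(\tilde a_y\tilde a_z/\tilde a_x)$ lies between $-\theta$ and $2\theta$, and

$$
|\arg A_x|\le\tfrac32|\theta|=|\arg\zeta|<\pi/2.
$$

The same holds for $A_y$ and $A_z$, so Lemma 1 applies. ∎

**Forward model.** Given samples $g_j$ of $g(\zeta_j)$, define

$$
(Ig)(\zeta)=\frac{\sum_j\omega_jg_j/(\zeta^2-\zeta_j^2)}{\sum_j\omega_j/(\zeta^2-\zeta_j^2)},\qquad
\omega_j=\zeta_j\prod_{i\ne j}\frac{\zeta_j+\zeta_i}{\zeta_j-\zeta_i}. \tag{9}
$$

The surrogate for $\ln Q_v$ is $\widehat G=Ig+\frac12\ln(\mu_+\mu_-)$.

**Proposition 3 (accuracy and stability).** Suppose $e^g$ is positive-real, with $g$ real on the positive axis. If the samples have errors at most $\eta$, then $|Ig-g|\le\mathcal E_N+\Lambda_N\eta$ on $[1,\kappa]$, where

$$
\mathcal E_N(\kappa)=2\operatorname{artanh}b_N,\qquad
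\Lambda_N=\frac{4}{\pi(1-b_N^2)}\sum_{m=0}^{N-1}\frac1{2m+1}. \tag{10}
$$

Moreover, $I$ has norm at most $\Lambda_N$ in the maximum norm.

Appendices A and B give the proof.

**Inverse model.** Given a target $C^*$, apply the first rule that fits:

1. If $\ln C^*\le\widehat G(0)$, return $\xi=0$.
2. If $\ln C^*\ge\widehat G(1)$, return $\xi=1$.
3. Otherwise solve $\widehat G(\xi)=\ln C^*$ by bisection.

We treat the root as exact. Stopping at a nonzero residual adds that residual to the bounds below.

## 5 Results

### 5.1 Hamiltonian-level performance of the inverse model

**Theorem 4.** On any segment, and for every target with $C_\Sigma(0)\le C^*\le C_\Sigma(1)$, the inverse model returns a layout on the segment satisfying

$$
|\ln(C_\Sigma/C^*)|\le\delta:=\mathcal E_N(\kappa)+\Lambda_N\eta. \tag{11}
$$

For the cross-claw transmon the returned layout is always valid, and Eq. (8) holds with:

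- **(a)** $c\ge0.7225$ on the sweep $90\le L\le420$, at any fixed $\tau$ and $s$;
- **(b)** $c\ge0.3677$ on the segment between any two designs in $\mathcal D$.

*Proof.* Write $G=\ln C_\Sigma$. Propositions 2 and 3 give $|\widehat G-G|\le\delta$. In case 3 a root exists by continuity, and Eq. (11) follows. In case 1,

$$
G(0)\le\ln C^*\le\widehat G(0)\le G(0)+\delta,
$$

and case 2 is symmetric. No monotonicity of $C_\Sigma$ is needed. Validity follows from the convexity of $\mathcal D$.

For (a), no slab shrinks. By Eq. (5), the end-to-end ratio of $w_1$ is

$$
\frac{s+335(1-\tau)}{s+5(1-\tau)}\le\frac{339}{9}.
$$

The ratios of $w_2,w_3,w_4$ are at most $359.9/29.9$, $339.8/9.8$ and $375/45$, all of which are smaller. Take $r_-=1$ and $r_+=339/9$. Then $\kappa<231.2$.

For (b), the most expanded and the most contracted slabs have different width formulas. So $r_+/r_-$ can be taken at most the product of the two largest range ratios in Section 2.3. This product is $(345/4)(345.8/9.8)<3044$, and $\kappa<1.68\times10^5$. ∎

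Table 1 evaluates these bounds. Eight solves already give a worst case below the mean errors of [2]. If the designs of smallest and largest capacitance in $\mathcal D$ are known, part (b) covers every attainable target with 26 solves.

**Table 1.** Inverse-design errors. The first row gives the measured means of [2]. The others are upper bounds from Eqs. (2), (8) and (10). The $f_q$ and $\alpha$ columns take $\eta=0$. The last column takes $\eta=2\times10^{-4}$ as an illustration, which is the solver noise level reported in [5].

| Method | Solves | Valid | $\mathcal E_N$ | $\Lambda_N$ | $f_q$ | $\alpha$ | $\alpha$ with solver error |
|---|---|---|---|---|---|---|---|
| Tandem network [2] | 1,353 | 97% | – | – | 0.73% | 1.58% | – |
| Sweep (a) | 8 | 100% | $1.24\times10^{-2}$ | 2.58 | 0.63% | 1.25% | 1.30% |
| Sweep (a) | 13 | 100% | $3.34\times10^{-4}$ | 2.89 | 0.017% | 0.034% | 0.092% |
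| Sweep (a) | 20 | 100% | $2.13\times10^{-6}$ | 3.16 | 0.00011% | 0.00022% | 0.064% |
| Any segment (b) | 26 | 100% | $2.83\times10^{-4}$ | 3.33 | 0.015% | 0.029% | 0.095% |

### 5.2 The full design domain and coupling targets

A segment supplies one geometry per target. A model on all of $\mathcal D$ also describes the alternatives, and lets the designer use this freedom to set the coupling.

**Theorem 5.** For every $v\neq0$, there are explicit surrogates for $\ln Q_v$ with the following uniform errors:

- **(a)** $\delta\le2.31\times10^{-3}+22\eta$ on all of $\mathcal D$, from $13\times13\times8=1{,}352$ solves;
- **(b)** $\delta\le1.8\times10^{-5}+10\eta$ on any slice of fixed $s$, from $20\times20=400$ solves.

*Proof.* We find a positive-real variable for each coordinate that does not depend on the other two.

*Cross length.* Theorem 4(a) gives $\mu_+=(L-81)/9$, $\mu_-=1$ and $c_L\ge0.7225$.

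*Ground spacing.* As $s$ goes from 4 to 10, all slab ratios lie in $[9.8/15.8,\,2.5]$. So we may take $\mu_+=s/4$ and $\mu_-=(19.8-s)/15.8$. Then $\kappa<8.1$ and $c_s\ge1.418$.

*Claw length.* Varying $\tau$ changes only $w_1$ and $w_2$, which lie along the same axis. The pulled-back coefficients are therefore 1, a stretch factor or its reciprocal. By Eq. (5), all have positive real part on the strip $-24.9<335\operatorname{Re}\tau<339$. The function

$$
\zeta=\frac{\tan[\pi(335\tau+24.9)/727.8]}{\tan[24.9\pi/727.8]}
$$

maps this strip conformally onto the right half-plane. By Lemma 1, $Q_v$ itself is positive-real in $\zeta$. The interval $0\le\tau\le1$ maps to $[1,\kappa]$, where

$$
\kappa=\cot\frac{4\pi}{727.8}\,\cot\frac{24.9\pi}{727.8}\le\frac{(727.8/\pi)^2}{99.6}<539.
$$

Hence $c_\tau\ge0.6428$.

Subtract the terms $\frac12\ln(\mu_+\mu_-)$ for $L$ and for $s$ from $\ln Q_v$. Apply $I_\tau I_LI_s$ to the result, and add those terms back. Proposition 3 holds on every coordinate line, since a positive constant factor preserves the positive-real property. The identity

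$$
1-I_\tau I_LI_s=(1-I_\tau)+I_\tau(1-I_L)+I_\tau I_L(1-I_s)
$$

bounds the error by

$$
\mathcal E_\tau+\Lambda_\tau\mathcal E_L+\Lambda_\tau\Lambda_L\mathcal E_s+\Lambda_\tau\Lambda_L\Lambda_s\eta.
$$

For (a), the first three terms total at most

$$
9.40\times10^{-4}+2.89\,(3.34\times10^{-4})+2.89^2\,(4.74\times10^{-5})<2.31\times10^{-3},
$$

and $2.89^2\times2.58<22$.

For (b), omit $I_s$. The bound becomes $1.05\times10^{-5}+3.16\,(2.13\times10^{-6})+3.16^2\eta$. ∎

With exact data, part (a) gives errors of at most 0.116% in $f_q$ and 0.232% in $\alpha$ everywhere in $\mathcal D$. Both are below the test-set means of the surrogate in [2], at the same data budget.

Part (b) allows a second target, the cross–claw coupling $C_c=-\mathsf C_{12}$. Let $Q_\pm$ correspond to $v=(1,\pm1)$, so that $C_c=(Q_--Q_+)/4$. The same solves give surrogates $\widehat Q_\pm$. Set

$$
\widehat C_c=\tfrac14(\widehat Q_--\widehat Q_+),\qquad
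\Delta=\tfrac14(e^\delta-1)(\widehat Q_-+\widehat Q_+).
$$

**Corollary 6.** Accept a design if $|\widehat G-\ln C^*|\le\delta$ and $|\widehat C_c-C_c^*|\le\Delta$. Every accepted design satisfies

$$
|\ln(C_\Sigma/C^*)|\le2\delta,\qquad|C_c-C_c^*|\le2\Delta.
$$

If no design is accepted, no design in the modeled domain attains the target.

*Proof.* We have $|Q_\pm-\widehat Q_\pm|\le(e^\delta-1)\widehat Q_\pm$, so $|C_c-\widehat C_c|\le\Delta$. Every exact solution is therefore accepted, and the triangle inequality gives the bounds. ∎

With 400 exact solves, the error in $C_\Sigma$ is below 0.004%. The error in $C_c$ is below $4\times10^{-5}$ times the mean of the two self-capacitances. If $E_J$ is also free, Eq. (1) lets one specify $f_q$, $\alpha$ and $C_c$ separately.

### 5.3 Small-data scaling and its limit

By Eq. (8), reaching a model error $\delta$ on a segment takes $O(\ln(4\kappa)\ln(1/\delta))$ solves. The guarantee cannot be improved for general rectilinear layouts, even by a constant factor.

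**Theorem 7.** Fix $N\ge1$, $R>1$ and $\eta>0$. Consider a deterministic procedure that is told $R$, queries $N$ points of a segment, possibly adaptively, and receives $\ln Q_v$ at each to within $\eta$. It then estimates $\ln Q_v$ along the segment. Over segments with $r_-=1$ and $r_+=R$, its worst-case error is at least $\mathcal E_N(R^{3/2})$.

The proof is in Appendix C. Our forward model attains this value as $\eta\to0$. The theorem covers any network trained only on parameter–capacitance pairs, with its random seed fixed. It does not cover methods that read the geometry, such as QCap, and the cross-claw itself may be easier than the worst case.

### 5.4 End-to-end example and cost

Fix $\ell=70$ and any $s\in[4,10]$, and put $k=\sqrt{1-(9/339)^3}$. The 13 cross lengths to simulate are

$$
L_j=81+339\,\operatorname{dn}^{2/3}\!\left(\frac{(2j-1)K}{26},k\right).
$$

For instance, $L_7=81+\sqrt{9\cdot339}\approx136.2$. With $\lambda=(L-81)/9$, interpolate the values $g_j=\ln(C_\Sigma/\sqrt\lambda)$ by Eq. (9). Then solve

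$$
(Ig)(\lambda^{3/2})+\tfrac12\ln\lambda=\ln C^*
$$

for $L$. Each bisection step evaluates two 13-term sums.

At the roughly two minutes per extraction reported in [2], these data would take about 26 minutes to generate, against about 45 hours for 1,353 samples. The 13 solves must be made at the prescribed points, whereas [2] reuses existing records.

## 6 Discussion

The positive-real law determines capacitance along a design sweep to exponential accuracy from a few samples. For the cross-claw transmon, it gives valid layouts and worst-case errors below the published means, with two orders of magnitude less data. For any other rectilinear component, Eq. (11) applies once two width ratios have been read from the drawing.

Our bounds refer to the electrostatic problem (3), while the figures in [2] and [5] are measured against a numerical solver. We have not measured $\eta$, and a convergence tolerance is not a rigorous bound on it. Ref. [5] reports noise below 0.02%, but also median differences of up to 1.7% between two solvers.

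Solver error matters most in Theorem 5(a), whose margin over the mean errors of [2] requires $\eta$ below about $2\times10^{-5}$. Amplification is avoided in two cases:

- A common multiplicative bias passes through unchanged, because Eq. (9) reproduces constants.
- Lemma 1 holds verbatim in a conforming finite-element space whose mesh is stretched with the layout. The discrete capacitance then obeys our bounds with $\eta=0$, and the discretization error enters only once, at the returned design.

The method requires edges that are axis-aligned and keep their order. It therefore does not replace QCap on arbitrary layouts, and tensor grids become costly with many parameters. Fabrication variation is outside the model. Within this scope, the inverse model's share of the error budget can be fixed before any simulation is run.

## Appendix A: Interpolation error

The argument follows the residue method of optimal recovery [9]. Put $t=\ln\zeta$ and $t_j=\ln\zeta_j$. Then $g$ is holomorphic on $|\operatorname{Im}t|<\pi/2$, real on the real axis, and satisfies $|\operatorname{Im}g|<\pi/2$. Also $B(t)=\prod_j\tanh\frac{t-t_j}2$. Define

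$$
\psi_j(t)=\frac{B(t)}{(1-B(t)^2)\,B'(t_j)\sinh(t-t_j)}. \tag{12}
$$

Fix a real $t$ that is not a node, and put $B_0=B(t)$. Map the strip to the unit disc by $z=\tanh\frac{t'-t}2$. In this variable, $B$ is a Blaschke product with real nonzero zeros $z_j$, and $z_j\,(dB/dz)(z_j)=B'(t_j)\sinh(t_j-t)$.

Let $f$ be holomorphic near the closed disc and real on its real diameter. The residue theorem gives

$$
\frac1{2\pi i}\oint\Big(\frac1B-B\Big)f\,\frac{dz}z
=\frac{1-B_0^2}{B_0}\Big[f(0)-\sum_j\psi_j(t)f(z_j)\Big].
$$

On the unit circle, $1/B-B=-2i\operatorname{Im}B$. Taking real parts,

$$
f(0)-\sum_j\psi_j(t)f(z_j)=\frac{B_0}{\pi(1-B_0^2)}\int_0^{2\pi}\operatorname{Im}B\,\operatorname{Im}f\,d\theta. \tag{13}
$$

We apply Eq. (13) to three functions.

First, $f=1$ gives $\sum_j\psi_j=1$. Since $\sinh(t-t_j)=(\zeta^2-\zeta_j^2)/(2\zeta\zeta_j)$ and $1/B'(t_j)=2\omega_j/\zeta_j$, it follows that $\sum_j\psi_jg_j$ equals Eq. (9). In particular, $Ig$ has no poles on the positive axis.

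Second, take $f=2\operatorname{artanh}(\rho B)$ and let $\rho\uparrow1$. This function vanishes at the nodes. Its imaginary part on the circle tends boundedly to $\frac\pi2\operatorname{sign}\operatorname{Im}B$. Hence

$$
2\operatorname{artanh}|B_0|=\frac{|B_0|}{2(1-B_0^2)}\int_0^{2\pi}|\operatorname{Im}B|\,d\theta.
$$

Third, regard $g$ as a function of $z$ and take $f(z)=g(\rho z)$. Using $|\operatorname{Im}g|<\pi/2$ and letting $\rho\uparrow1$, we obtain

$$
|g-Ig|\le2\operatorname{artanh}|B_0|\le\mathcal E_N
$$

for exact samples.

## Appendix B: Sensitivity to solver error

To complete Proposition 3, we show that $\sum_j|\psi_j|\le\Lambda_N$. Write $\zeta=\kappa\operatorname{dn}(u,k)$ with $0\le u\le K$.

Zolotarev's function has the classical form [10]

$$
B=b_N\operatorname{cd}(2NK_1u/K,\,k_1),\qquad b_N=\sqrt{k_1}.
$$

Here the modulus $k_1$ is defined by $K_1'/K_1=4NK'/K$, where primes denote complementary integrals. Thus $|dB/du|=2b_NNK_1/K$ at the nodes.

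We also have $dt/du=-k^2\operatorname{sn}u\operatorname{cn}u/\operatorname{dn}u$ and

$$
\sinh(t-t_j)=\frac{k^2(\operatorname{sn}^2u_j-\operatorname{sn}^2u)}{2\operatorname{dn}u\operatorname{dn}u_j}.
$$

The addition formulas [13] give

$$
\frac{2\operatorname{sn}u_j\operatorname{cn}u_j\operatorname{dn}u}{\operatorname{sn}^2u_j-\operatorname{sn}^2u}
=\operatorname{cs}(u_j+u)+\operatorname{cs}(u_j-u).
$$

Substituting these into Eq. (12),

$$
|\psi_j|\le\frac{|B|/b_N}{1-b_N^2}\,\frac{K}{2NK_1}\big(|\operatorname{cs}(u_j+u)|+|\operatorname{cs}(u_j-u)|\big). \tag{14}
$$

Modulo $2K$, the points $\pm u_j$ are equally spaced by $K/N$. Let $xK/N$ be the distance from $u$ to the nearest one. We may assume $0<x\le\frac12$, since the bound extends to the nodes by continuity. The $2N$ distances are then $(m+x)K/N$ and $(m+1-x)K/N$, for $m=0,\dots,N-1$.

We use two elementary bounds. First, $\operatorname{sc}'=\operatorname{dn}/\operatorname{cn}^2\ge1$, so $\operatorname{cs}y\le1/y$ on $(0,K]$. Second, put $\sigma=2K_1/\pi\ge1$. Since $\operatorname{am}y\le y$,

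$$
|B|/b_N=\operatorname{sn}(2K_1x,k_1)\le\sin\min(\sigma\pi x,\pi/2)\le\sigma\sin\pi x.
$$

Summing Eq. (14) over $j$ now gives

$$
\sum_j|\psi_j|\le\frac{\sin\pi x}{\pi(1-b_N^2)}\sum_{m=0}^{N-1}\frac{2m+1}{m(m+1)+x(1-x)}.
$$

Finally, use $\sin\pi x\le4x(1-x)$. Each resulting term is nondecreasing in $x(1-x)$, which is at most $\frac14$. Setting $x(1-x)=\frac14$ gives $\Lambda_N$. ∎

## Appendix C: Proof of the lower bound

Here $\mu_-=1$, $\mu_+=\lambda\in[1,R]$ and $\zeta=\lambda^{3/2}$. Answer every query with $\frac12\ln\lambda$. Form $B$ from the $N$ queried points, and set

$$
F_\pm=\frac{1\pm B}{1\mp B},\qquad\text{so that}\qquad\ln F_\pm=\pm2\operatorname{artanh}B.
$$

Both functions $\lambda^{1/2}F_\pm$ agree with all the answers. By Zolotarev's theorem, their logarithms differ by at least $2\mathcal E_N$ somewhere on the segment. It remains to realize them by layouts.

**Networks.** Each $F_\pm$ is rational and positive-real. It is also odd, because $B(-\zeta)=1/B(\zeta)$. By Foster's reactance theorem [14], such a function is a finite sum of terms $a/\zeta$, $b\zeta$ and $(\zeta/a+1/(b\zeta))^{-1}$, with positive coefficients. Therefore $\lambda^{1/2}F_\pm$ is the capacitance of a parallel combination of capacitors $a/\lambda$, capacitors $b\lambda^2$, and series pairs of the two.

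**Layouts.** Let only the slabs $0<x<\lambda$ and $0<y<\lambda$ vary. Use dielectric blocks of unit height, of two kinds:

- A block over $(0,\lambda)^2$, with permittivity $b$ and electrodes on its top and bottom, has parallel-plate capacitance $b\lambda^2$.
- A block over $(0,\lambda)\times(-2,-1)$, with permittivity $a$ and electrodes on its two $x$-faces, has parallel-plate capacitance $a/\lambda$.

Place the blocks at separate heights. Connect them as the network prescribes, using thin axis-parallel wires that meet the blocks only at the electrodes. The midpoint of each series pair floats. Fill the remaining space with permittivity $\varepsilon_b$.

**Convergence.** Discard the background energy in Eq. (3) and apply the Cauchy–Schwarz inequality across each block. This shows that $Q_v$ is at least the network capacitance.

For the reverse bound, take the network's potentials, interpolate them linearly across each block, and extend the result to a compactly supported Lipschitz function. The potentials lie in $[0,1]$ and $\lambda\in[1,R]$, so the background energy is $O(\varepsilon_b)$ uniformly in $\lambda$.

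Thus $\ln Q_v$ converges uniformly to $\ln(\lambda^{1/2}F_\pm)$ as $\varepsilon_b\to0$. Shrinking all lengths and raising all permittivities by the same factor leaves $Q_v$ unchanged, so no permittivity below that of vacuum is needed.

For small $\varepsilon_b$, both layouts are consistent with the answers to within $\eta$. The procedure returns the same estimate for both, so on one of them its error is at least $\mathcal E_N-o(1)$. Letting $\varepsilon_b\to0$ proves Theorem 7. ∎
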